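\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\convdist}{\xrightarrow{\mathcal{L}}}
\newcommand{\convprob}{\xrightarrow{\mathbb{P}}}

\title{\bf Exploring random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent moves through a sequence of independent Erd\H{o}s--R\'enyi graphs $G_{n,p}$, crossing at most one edge of each graph, and must visit every vertex. We prove that $p=e/n$ is the sharp threshold for doing so in $n-1$ steps, as predicted by Bastide, Groenland, Michel, Rambaud and Smolarova, and we find the limit law in the critical window. We also determine the length of the shortest exploration below the threshold. It is asymptotic to $\tau(c)n$ when $np\to c$, for an explicit function $\tau$, and to $(\log 2)/p$ when $np\to0$. As a consequence, $\log 2$ is the critical edge density at which a random simple temporal graph acquires an increasing walk through all of its vertices. The proof of the threshold $e/n$ involves discrete-time analogues of uniform temporal trees.
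\end{abstract}

\tableofcontents

\section{Introduction}

A network whose links change over time may be described by a \emph{temporal graph}, that is, a sequence $G_1,G_2,\ldots$ of graphs, called \emph{snapshots}, on a common vertex set. In the \emph{exploration problem}, an agent who may cross one edge of the current snapshot in each step has to visit all vertices as quickly as possible. This temporal version of the traveling salesman problem has been studied mostly in the worst case (see \cite{MS,EHK,BGMRS}).

The simplest random instance has independent Erd\H{o}s--R\'enyi snapshots. Bastide, Groenland, Michel, Rambaud and Smolarova \cite[Appendix B]{BGMRS} predicted that it can be explored without wasting a single step once $p$ passes $e/n$. At this density, a positive fraction of the vertices of each snapshot are isolated. Our goal is to prove the prediction and to determine the exploration time for all smaller $p$.

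Here is the model. Let $G_1,G_2,\ldots$ be independent copies of $G_{n,p}$ on $V=\{1,\ldots,n\}$, where $p=p(n)>0$. A \emph{walk of length $T$} is a sequence $v_0,\ldots,v_T$ such that at every time $t$ either $v_t=v_{t-1}$ (a \emph{wait}) or $v_{t-1}v_t\in G_t$ (a \emph{move}). It is an \emph{exploration} if it visits every vertex. We write $L_{n,p}$ for the least length of an exploration, and $L_{n,p}(v)$ for the least length of one that starts at $v$.

We always have $L_{n,p}\ge n-1$. An exploration of length $n-1$ is a Hamiltonian path whose $t$-th edge lies in $G_t$ for every $t$. The number $X_n$ of these paths has mean
\[
\mu_n=n!\,p^{n-1},
\]
which changes from exponentially small to exponentially large at $p=e/n$.

Section \ref{sec:results} states the results and relates them to earlier work. The remaining sections contain the proofs.

\section{Results}\label{sec:results}

We use $\convdist$ and $\convprob$ for convergence in distribution and in probability as $n\to\infty$. An event holds \emph{with high probability} if its probability tends to one. A walk is a \emph{trail} if no edge of $K_n$ is used by two of its moves. For $c>1$ and a standard normal random variable $\mathcal N$, put
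\[
\sigma_c^2=\frac1c+\frac1{c-1},\qquad \Lambda_c=\exp\left(\sigma_c\mathcal N-\sigma_c^2/2\right).
\]

Our first theorem shows that the first moment locates the threshold exactly.

\begin{theorem}\label{thm:threshold}
\begin{enumerate}
\item[(i)] $\prob(L_{n,p}=n-1)$ tends to $0$ if $\mu_n\to0$, and to $1$ if $\mu_n\to\infty$. In particular, $e/n$ is a sharp threshold.
\item[(ii)] If $\mu_n\to\infty$ and $np\to c<\infty$, then $X_n/\mu_n\convdist\Lambda_c$.
\item[(iii)] If $\mu_n\to\mu\in(0,\infty)$, then $X_n$ converges in distribution to a Poisson random variable with random mean $\mu\Lambda_e$. Hence $\prob(L_{n,p}=n-1)\to1-\ex e^{-\mu\Lambda_e}$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Stirling's formula, case (iii) applies with $\mu=\sqrt{2\pi}\,e^{x-1}$ when
\[
p=\frac en\left(1+\frac{x-\frac32\log n}{n}\right).
\]
\end{remark}

When the starting vertex is prescribed, its neighbourhood contributes a further factor. Let $W_{c,K}$ be the size of generation $K$ of a Galton--Watson tree with Poisson$(c)$ offspring, divided by $c^K$. For $c>1$ this martingale converges in $L^2$ to a limit $W_c$ with variance $1/(c-1)$. The probability that $W_c>0$ is the survival probability $\zeta(c)$, the positive root of $1-\zeta=e^{-c\zeta}$ (see \cite[Chapter I]{AN}). Let $X_n(v)$ count the explorations of length $n-1$ that start at $v$.

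\begin{theorem}\label{thm:start}
If $np\to c\in(e,\infty)$, then
\[
\frac{X_n(v)}{\mu_n/n}\convdist W_c\Lambda_c\qquad\text{and}\qquad\prob(L_{n,p}(v)=n-1)\to\zeta(c),
\]
where $W_c$ and $\Lambda_c$ are independent.
\end{theorem}

Both theorems are proved in Section \ref{sec:threshold}. The proofs involve discrete-time analogues of the uniform temporal trees of Atamanchuk, Devroye and Lugosi \cite{ADL}, which are the trees of monotone paths leaving a vertex. They bound the second moment of the size of such a tree by splitting two paths where they separate. They then identify the normalized size with the limit of a branching martingale. Normalized tree sizes also appear in our argument, which has two steps:
\begin{enumerate}
\item The normalized sizes of the temporal trees in a short block of snapshots are averaged over all roots. The product of these averages over all blocks is asymptotically log-normal.
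\item For long blocks, this product accounts for almost all of the second moment of $X_n/\mu_n$, and therefore approximates $X_n/\mu_n$ in $L^2$.
\end{enumerate}

Below the threshold the agent gains both by waiting and by revisiting vertices. For $c>0$ and $\tau>1$, define
\begin{equation}\label{eq:Phi}
\Phi_c(\tau)=\min_{z>0}\left\{\tau\log\frac{c\tau}{ez}+\frac zc+\log(e^z-1)\right\},
\end{equation}
and let $\tau(c)=\inf\{\tau>1:\Phi_c(\tau)>0\}$. We shall see that $\tau(c)=1$ for $c\ge e$, and that $\tau(c)$ is the unique zero of $\Phi_c$ for $c<e$. For example, $\tau(1)\approx1.40$. The next theorem is proved in Section \ref{sec:time}.

\begin{theorem}\label{thm:time}
If $np\to c\in(0,\infty)$, then $L_{n,p}/n\convprob\tau(c)$. If $np\to0$, then $pL_{n,p}\convprob\log2$. Both statements also hold for $L_{n,p}(v)$.
\end{theorem}

Our last result is about the \emph{random simple temporal graph} of density $q$ \cite{CRRZ}, the model that motivated \cite{ADL}. Every edge of $K_n$ receives an independent uniform $[0,1]$ label, and the edges with label at most $q$ are kept. The proof is in Section \ref{sec:simple}.

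\begin{theorem}\label{thm:simple}
Fix $q\in(0,1]$. The probability that the random simple temporal graph of density $q$ has a walk with increasing labels that visits every vertex tends to $0$ if $q<\log2$, and to $1$ if $q>\log2$.
\end{theorem}

Revisits are essential here. Lavrov and Loh \cite{LL} showed that an increasing Hamiltonian path exists at $q=1$ with probability at least $1/e-o(1)$, and Martinsson \cite{Mar} improved this to $1-o(1)$. However, the expected number of such paths is $nq^{n-1}$, so with high probability there are none for any fixed $q<1$.

Upper bounds on the exploration time for other random snapshots appear in \cite{EHK,BGKSSZ}. For Erd\H{o}s--R\'enyi snapshots, the comparison with a single static random graph in \cite{BGMRS} cannot go below the Hamiltonicity threshold $(\log n)/n$. We know of no earlier proof of the prediction $e/n$, and of no asymptotic formula for $L_{n,p}$ below it. The closest relatives of Theorem \ref{thm:threshold} concern Hamiltonian cycles in random hypergraphs. There, thresholds given by the first moment were established in \cite{DF,NS}, and log-normal and mixed Poisson limits in \cite{Chin}.

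Several of our tools are borrowed. The $L^2$ comparison is a form of the small subgraph conditioning of Robinson and Wormald \cite{RW} and Janson \cite{Jan}. For Theorem \ref{thm:time} we replace the second moment by a fractional moment under a size-biased law. Size-biasing is used in a similar way for branching random walks \cite{Lyons} and for spread measures \cite{MNSZ}. Boosting a small probability by concentration goes back to Frieze \cite{Frieze}. Joining short pieces through reserved time intervals was used for increasing trails in \cite{AFST}. The edge-by-edge comparison in Section \ref{sec:simple} is McDiarmid's \cite{McD80}.

\section{The temporal tree product}\label{sec:product}

In this section $K\ge1$ is fixed and $np\to c\in(1,\infty)$. A \emph{$k$-path} is a sequence of $k+1$ distinct vertices. It is \emph{present} in a block of consecutive snapshots if, for every $t\le k$, its $t$-th edge belongs to the $t$-th snapshot of the block. The present paths that start at $v$, ordered by extension, form the \emph{temporal tree} of $v$. A breadth-first search of its first $K$ generations meets no vertex twice with high probability. These generations therefore converge in distribution to those of a Poisson$(c)$ Galton--Watson tree.

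Divide the first $n-2$ snapshots into $B=\lfloor(n-2)/K\rfloor$ blocks of length $K$, ignoring the remainder. Let $Y_b$ be the number of $K$-paths present in block $b$, divided by its mean. Thus $Y_b$ is the average, over all roots, of the normalized size of generation $K$. The $Y_b$ are independent and identically distributed. Put
\[
\Pi=\prod_{b=1}^BY_b,\qquad \sigma_{c,K}^2=\frac2c+\sum_{k=2}^K\left(1-\frac{k-1}K\right)c^{-k},
\]
and note that $\sigma_{c,K}^2\to\sigma_c^2$ as $K\to\infty$.

The \emph{agreement set} of two paths is the set of times at which they use the same edge. Its maximal intervals are called \emph{runs}. Two consecutive edges determine their common vertex. Hence, on a run of length at least two, the paths have the same vertices in the same positions. On a run of length one, the edge may be crossed in either direction. This gives the following counting rule.
\begin{equation}\label{eq:rule}
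\parbox{0.84\textwidth}{Agreeing with a given path on a set with $k$ elements and $m$ runs, of which $m_1$ have length one, fixes $k+m$ vertices of the second path, up to $2^{m_1}$ choices.}
\end{equation}

\begin{lemma}\label{lem:product}
We have $\ex[X_n\Pi]=\mu_n\ex\Pi^2$. Moreover,
\[
\ex\Pi^2\to e^{\sigma_{c,K}^2}\qquad\text{and}\qquad\Pi\convdist\exp\left(\sigma_{c,K}\mathcal N-\sigma_{c,K}^2/2\right).
\]
\end{lemma}

\begin{proof}
By symmetry, $\ex[Y_1\mid\gamma\text{ present}]$ is the same for every $K$-path $\gamma$. Averaging over $\gamma$ shows that it equals $\ex Y_1^2$. Conditionally on the presence of a given Hamiltonian path, the blocks remain independent, and each is conditioned to contain one $K$-path. The conditional mean of $\Pi$ is therefore $(\ex Y_1^2)^B=\ex\Pi^2$, which proves the identity.

Let $F$ be the agreement set of a fixed $K$-path and a uniformly chosen one. Then $\var Y_1=\ex[p^{-|F|}-1]$. By \eqref{eq:rule}, a given set with $k$ elements and $m$ runs has probability $O(n^{-k-m})$, so sets with $m\ge2$ contribute $O(n^{-2})$. A given interval of length $k$ has probability $(2+o(1))n^{-2}$ if $k=1$, and $(1+o(1))n^{-k-1}$ if $k\ge2$. Hence
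\[
n\var Y_1\to\frac{2K}c+\sum_{k=2}^K(K-k+1)c^{-k}=K\sigma_{c,K}^2,
\]
and the limit of $\ex\Pi^2$ follows.

Next expand the fourth central moment of the number of present $K$-paths as a sum over quadruples of paths. A quadruple contributes only if each of its paths shares an edge, at the same time, with another one. Its union then has at most two components. If it contains $j$ distinct pairs (edge, time), it has at most $j+2$ vertices and contributes $O(p^j)$. The sum is thus $O(n^2)$. The mean number of present paths has order $n$, so $\ex(Y_1-1)^4=O(n^{-2})$.

Lyapunov's theorem now gives $\sum_b(Y_b-1)\convdist\sigma_{c,K}\mathcal N$. Markov's and Chebyshev's inequalities give $\max_b|Y_b-1|\convprob0$ and $\sum_b(Y_b-1)^2\convprob\sigma_{c,K}^2$. Expanding $\log Y_b$ to second order completes the proof.
\end{proof}

\section{The threshold}\label{sec:threshold}

We need the following second moment bounds, which are proved in the Appendix.

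\begin{lemma}\label{lem:second}
Suppose that $np\to c<\infty$ and $\liminf\mu_n>0$, so that $c\ge e$.
\begin{enumerate}
\item[(i)] $\limsup\ex[X_n(X_n-1)]/\mu_n^2\le e^{\sigma_c^2}$.
\item[(ii)] The expected number of ordered pairs of distinct explorations of length $n-1$ with the same last edge is $o(\mu_n^2)$.
\item[(iii)] If $c>e$, then $\limsup\ex X_n(v)^2/(\mu_n/n)^2\le\frac c{c-1}e^{\sigma_c^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Assume the hypotheses of Lemma \ref{lem:second}. For an edge $f$ of $K_n$, let $N_f$ count the Hamiltonian paths with last edge $f$ whose first $n-2$ edges are present in $G_1,\ldots,G_{n-2}$. Then
\[
X_n=\sum_fN_f\1_{\{f\in G_{n-1}\}},\qquad\lambda_n:=\ex[X_n\mid G_1,\ldots,G_{n-2}]=p\sum_fN_f.
\]
Part (ii) of the lemma says that
\begin{equation}\label{eq:Nf}
p\,\ex\sum_fN_f(N_f-1)=o(\mu_n^2).
\end{equation}
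Expanding the square gives $\ex\lambda_n^2\le\ex[X_n(X_n-1)]+p\mu_n$. Since $\Pi$ does not depend on $G_{n-1}$, we also have $\ex[\lambda_n\Pi]=\ex[X_n\Pi]$. By Lemma \ref{lem:product} and part (i) of Lemma \ref{lem:second},
\[
\ex\left(\frac{\lambda_n}{\mu_n}-\Pi\right)^2=\frac{\ex\lambda_n^2}{\mu_n^2}-\ex\Pi^2\le e^{\sigma_c^2}-e^{\sigma_{c,K}^2}+o(1).
\]
Letting $n\to\infty$ and then $K\to\infty$ proves that $\lambda_n/\mu_n\convdist\Lambda_c$.

If $\mu_n\to\infty$, then \eqref{eq:Nf} yields $\ex(X_n-\lambda_n)^2\le p\,\ex\sum_fN_f^2=o(\mu_n^2)$. This proves statement (ii) of the theorem.

If $\mu_n\to\mu\in(0,\infty)$, then $c=e$. Let $H$ be the set of edges with $N_f\ge1$. By \eqref{eq:Nf}, both $X_n-|H\cap G_{n-1}|$ and $\lambda_n-p|H|$ tend to zero in $L^1$. Given $H$, the variable $|H\cap G_{n-1}|$ is Binomial$(|H|,p)$. Since $p\to0$ and $p|H|\convdist\mu\Lambda_e$, statement (iii) follows from the Poisson limit of the binomial distribution.

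The first half of (i) is Markov's inequality. For the second half, monotonicity allows us to replace $p$ by $\min(p,3/n)$. Along any subsequence on which $np$ converges, (ii) gives $\prob(X_n=0)\to0$, because $\Lambda_c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:start}]
Let $Y_1'$ be the size of generation $K$ of the temporal tree of $v$ in the first block, divided by its mean. Put $\Pi'=Y_1'Y_2\cdots Y_B$. The symmetry argument of Lemma \ref{lem:product} gives $\ex[X_n(v)\Pi']=(\mu_n/n)\ex(\Pi')^2$.

The variable $Y_1'$ is independent of the other factors and converges in distribution to $W_{c,K}$. Fatou's lemma and Lemma \ref{lem:second}(iii) imply
\[
\limsup_{n\to\infty}\ex\left(\frac{X_n(v)}{\mu_n/n}-\Pi'\right)^2\le\frac c{c-1}e^{\sigma_c^2}-e^{\sigma_{c,K}^2}\,\ex W_{c,K}^2.
\]
The right-hand side tends to zero as $K\to\infty$, and the limit law follows. It implies that $\liminf\prob(X_n(v)>0)\ge\zeta(c)$. Conversely, $X_n(v)>0$ forces $Y_1'>0$. The probability of the latter event tends to $\prob(W_{c,K}>0)$, which decreases to $\zeta(c)$ as $K\to\infty$.
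\end{proof}

\section{The exploration time}\label{sec:time}

We begin with some properties of $\Phi_c$. Differentiation shows that the minimum in \eqref{eq:Phi} is attained at the unique $z>0$ satisfying
\begin{equation}\label{eq:saddle}
\tau=\frac zc+\frac z{1-e^{-z}}.
\end{equation}
Thus $\Phi_c(\tau)$ is continuous in $(c,\tau)$, and its derivative in $\tau$ is $\log(c\tau/z)\ge\log(1+c)$. As $\tau\downarrow1$, we have $z=\Theta(\tau-1)$ and $\Phi_c(\tau)\to\log c-1$. This justifies the description of $\tau(c)$ in Section \ref{sec:results}.

The first two terms in \eqref{eq:Phi} have a nonnegative sum, because $u\log(u/z)-u+z\ge0$ for $u=c\tau$. Hence $z\le\log2$ at a zero of $\Phi_c$, and \eqref{eq:saddle} gives
\begin{equation}\label{eq:smallc}
c\,\tau(c)\le(1+2c)\log2\qquad(0<c<e).
\end{equation}

We encode a walk by its starting vertex and a \emph{word} $w$ over the alphabet $V\cup\{*\}$. The letter $w_t$ is $*$ for a wait, and is the new vertex for a move. Let $|w|$ be the number of letters other than $*$. Let $Z(N,r)$ be the sum of $p^{|w|}$ over all words of length $N$ that contain every vertex of a given $r$-set. This quantity is nonincreasing in $r$, and
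\[
\sum_{N\ge0}Z(N,r)\frac{x^N}{N!}=e^xe^{(n-r)px}(e^{px}-1)^r.
\]
Consequently, for all $x>0$,
\begin{equation}\label{eq:Zbound}
Z(N,r)\le N!\,x^{-N}e^x(1+y)^{n-r}y^r,\qquad\text{where }y=e^{px}-1.
\end{equation}

The lower bounds in Theorem \ref{thm:time} come from the first moment. The main step towards the upper bounds shows that an exploration of the right length is not very unlikely. Call an exploration \emph{tidy} if at most $n^{3/5}$ of its moves use an edge of $K_n$ that was used earlier, and its edges form a graph of maximum degree at most $3\log^2n$.

\begin{lemma}\label{lem:rare}
Fix $c>0$ and $\tau>1$ with $\Phi_c(\tau)>0$. Let $p=c/n$ and $T=\lfloor\tau n\rfloor$. There is a $\gamma\in(0,1/7]$ such that, for large $n$, a tidy exploration of length $T$ exists with probability at least $\exp(-n^{1-\gamma})$.
\end{lemma}

\begin{proof}
Throughout, $C\ge1$ denotes a constant that depends only on $c$ and $\tau$ and may change from line to line. Add each loop to each snapshot independently with probability $p$. A move along a loop can be read as a wait, so this creates no new explorations. Every pair $\alpha=(u_0,w)$, consisting of a vertex and a word of length $T$, now describes a walk that is present with probability $p^{|w|}$.

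Consider only pairs whose word contains every vertex, and let $M$ be the number of those that are present. With $Z=Z(T,n)$ we have $\ex M=nZ$. Define a probability measure on these pairs by $\nu(\alpha)=p^{|w|}/(nZ)$. We show that conditioning on the presence of a $\nu$-typical $\alpha$ does not increase the mean of $M$ by much.

\medskip\noindent\emph{Step 1: typical walks.}
Let $z$ solve \eqref{eq:saddle}, and put
\[
x=\frac zp,\qquad y_0=e^z-1,\qquad\kappa=\frac T{ex}\,e^{x/T}.
\]
Take independent random variables $N_*,N_1,\ldots,N_n$, where $N_*$ is Poisson$(x)$ and each $N_i$ is Poisson$(z)$ conditioned to be positive. Let $\Sigma$ be their sum. Grouping words by their letter counts shows that
\[
Z=T!\,x^{-T}e^xy_0^n\,\prob(\Sigma=T).
\]
It also shows that the letter counts under $\nu$ are distributed as $(N_*,N_1,\ldots,N_n)$ given $\Sigma=T$.

The variable $\Sigma$ is distributed as a sum of $n$ independent copies of a fixed integer random variable with span one, finite variance and mean $\tau$. By the local limit theorem \cite[Section 3.5]{Dur}, $\prob(\Sigma=T)$ has order $n^{-1/2}$. Write $x_s=sx/T$. For large $n$, Stirling's formula gives
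\begin{equation}\label{eq:stirling}
nZ\ge\kappa^Ty_0^n,\qquad s!\,x_s^{-s}e^{x_s}\le n\kappa^s\quad(0\le s\le T),
\end{equation}
with the convention $0^0=1$. By the choice of $z$,
\begin{equation}\label{eq:kappa}
\frac Tn\log\kappa+\log y_0\to\Phi_c(\tau).
\end{equation}

Let $u_1,\ldots,u_\ell$ be the letters of $w$ other than $*$, in order. Call $\alpha$ \emph{good} if
\begin{enumerate}
\item[(a)] every vertex occurs at most $\log^2n$ times in $w$;
\item[(b)] at most $n^{3/5}$ pairs $0\le a<b\le a+2\sqrt n$ satisfy $u_a=u_b$;
\item[(c)] at most $n^{3/5}$ pairs $j<j'$ satisfy $\{u_{j-1},u_j\}=\{u_{j'-1},u_{j'}\}$.
\end{enumerate}
A good pair describes a tidy exploration. Property (a) fails with probability at most $Cn^{3/2}\prob(N_1>\log^2n)=o(1)$. Given letter counts satisfying (a), the sequence $u_1,\ldots,u_\ell$ is a uniform arrangement with $n\le\ell\le T$, and $u_0$ is independent and uniform. A given equality $u_a=u_b$ then has probability $O(n^{-1}\log^2n)$. Two such equalities on four distinct indices have probability $O(n^{-2}\log^4n)$. The expected counts in (b) and (c) are therefore $O(\sqrt n\log^2n)$ and $O(\log^4n)$. By Markov's inequality, $\nu(\text{good})\to1$.

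\medskip\noindent\emph{Step 2: overlaps.}
Fix a good $\alpha$, and let $\beta$ be a pair with word $w'$. Let $J=\{t_1<\cdots<t_k\}$ be the set of times at which both walks move along the same edge. Then
\begin{equation}\label{eq:conditional}
\ex[M\mid\alpha\text{ present}]=\sum_\beta p^{|w'|-|J|}.
\end{equation}
A shared edge is \emph{forward} if both walks cross it in the same direction. Loops count as forward. We distinguish three kinds of indices $i\in\{1,\ldots,k\}$.
\begin{itemize}
\item The index is \emph{fresh} if $\beta$ has a move before $t_i$, and the last such move occurs at a time $t_i^-\notin J$.
\item It is \emph{regular} if $i\ge2$, neither walk moves strictly between $t_{i-1}$ and $t_i$, and the edges at both times are forward.
\item Otherwise it is \emph{irregular}.
\end{itemize}

There are few irregular indices. Suppose that $i\ge2$ is irregular, and that $\alpha$ makes its $j$-th and $j'$-th moves at times $t_{i-1}$ and $t_i$. The walk $\beta$ waits between these times. Thus $u_a=u_b$, where $a\in\{j-1,j\}$ and $b\in\{j'-1,j'\}$ are determined by the directions in which $\beta$ crosses the two edges. Equality $a=b$ would make $i$ regular, so $a<b$. At most $T/\sqrt n$ indices have $j'-j>\sqrt n$, since the intervals $[j,j')$ are disjoint. Each remaining index yields a pair counted in (b), and each such pair arises at most twice. For large $n$ there are therefore at most $n^{2/3}$ irregular indices.

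Cut $1,\ldots,k$ into \emph{strings} by starting a new string at each index that is not regular. The \emph{pattern} of $\beta$ consists of the first and last times of the strings, the direction of the first edge of each string, and the set $P=\{t_i^-:i\text{ fresh}\}$. Let $\mathcal P_m$ be the set of patterns with $m$ strings that can arise from some $\alpha$ and $\beta$. Since $|P|\le m$,
\begin{equation}\label{eq:patterns}
|\mathcal P_m|\le\binom Tm^22^m\sum_{j\le m}\binom Tj\le\left(\frac{CT}m\right)^{3m}.
\end{equation}
Here and below, such powers equal $1$ when $m=0$.

Given a pattern, let $S$ be the union of the intervals $(t,t']$, where $t$ and $t'$ are the first and last times of a string. Let $D$ consist of $P$ and the first times of the strings. The sets $S$ and $D$ are disjoint, and $m\le|D|\le2m$. On $S$ we have $w'=w$. On $D$, the letters of $w'$ are determined by $\alpha$ and the pattern. Indeed, the letter at the first time of a string is the vertex at which its first edge ends, and the letter at the preceding time $t_i^-$ is the vertex at which that edge starts.

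Write $s=|S|$, $d=|D|$ and $N=T-s$. Let $r$ be the number of vertices that do not occur in $w$ at the times in $S$. The $N-d$ undetermined letters of $w'$ must contain a given set of at least $(r-d)_+$ vertices. The moves of $\beta$ outside $J$ are those at the undetermined times and those in $P$, and $|P|\ge m-n^{2/3}$. Summing also over the starting vertex, we see that the pattern contributes at most
\begin{equation}\label{eq:onepattern}
n\,p^{m-n^{2/3}}Z\bigl(N-d,(r-d)_+\bigr)
\end{equation}
to \eqref{eq:conditional}.

Put $\theta=s/T$ and $y=e^{(1-\theta)z}-1$. Note that $N\ge\max(m,1)$, so $y\ge zN/T>0$. Apply \eqref{eq:Zbound} at $x_N$, and use $(N-d)!\le N!(e/N)^d$ and \eqref{eq:stirling}. This gives
\begin{align*}
Z\bigl(N-d,(r-d)_+\bigr)&\le n\kappa^N\left(\frac{ex}T\right)^d\left(1+\frac1y\right)^d(1+y)^{n-r}y^r\\
&\le n\kappa^N\left(\frac{CT}m\right)^{2m}(1+y)^{n-r}y^r.
\end{align*}
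We conclude that, for good $\alpha$,
\begin{equation}\label{eq:R}
R(\alpha):=\frac{\ex[M\mid\alpha\text{ present}]}{\ex M}\le n^2p^{-n^{2/3}}\sum_m\sum_{\mathcal P_m}p^m\left(\frac{CT}m\right)^{2m}Q_S(\alpha),
\end{equation}
where
\[
Q_S(\alpha)=\kappa^{-s}\left(\frac{1+y}{y_0}\right)^{n-r}\left(\frac y{y_0}\right)^r.
\]

\medskip\noindent\emph{Step 3: a fractional moment.}
We claim that there is an $\eta\in(0,1]$ such that, for large $n$ and every $S$ with $s<T$,
\begin{equation}\label{eq:fractional}
\ex_\nu Q_S^\eta\le n^3.
\end{equation}
For $A_1,A_0>0$, the sum of $p^{|w|}A_1^{n-r}A_0^r$ over the words that contain every vertex equals $s!\,N!$ times the coefficient of $a^sb^N$ in
\[
e^{a+b}\left(A_1(e^{pa}-1)e^{pb}+A_0(e^{pb}-1)\right)^n.
\]
We bound this coefficient by evaluating at $a=x_s$ and $b=x_N$, where $(e^{pa}-1)e^{pb}=y_0-y$ and $e^{pb}-1=y$. Put $\rho=y/y_0$. Let $\xi$ equal $\log((1+y)/y_0)$ with probability $1-\rho$, and $\log\rho$ with probability $\rho$. Then \eqref{eq:stirling} gives
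\begin{equation}\label{eq:xi}
\ex_\nu Q_S^\eta\le n^3\kappa^{-\eta s}\left(\ex e^{\eta\xi}\right)^n.
\end{equation}

To bound $\ex\xi$, note that $\psi(u)=-\log(1-u)/u$ is increasing on $(0,1)$. Hence
\[
g(u)=-\frac{(e^u-1)\log(1-e^{-u})}u=\frac{\psi(e^{-u})}{\psi(1-e^{-u})}
\]
is decreasing on $(0,\infty)$. The inequality $g((1-\theta)z)\ge g(z)$ reads
\[
\rho\log\left(1-e^{-(1-\theta)z}\right)\le(1-\theta)\log(1-e^{-z}).
\]
It follows that
\[
\ex\xi=(1-\theta)z+\rho\log\left(1-e^{-(1-\theta)z}\right)-\log y_0\le-\theta\log y_0.
\]
Also $|\log((1+y)/y_0)|\le C$, $1-\rho\le C\theta$ and $\rho\log^2\rho\le1-\rho$. Thus $\xi\le C$ and $\ex\xi^2\le C\theta$. For $0<\eta\le1$ we obtain
\[
\ex e^{\eta\xi}\le1+\eta\,\ex\xi+C\eta^2\,\ex\xi^2\le\exp\left(-\eta\theta\log y_0+C\eta^2\theta\right).
\]
By \eqref{eq:kappa}, the right-hand side of \eqref{eq:xi} is at most
\[
n^3\exp\bigl(\eta\theta n(-\Phi_c(\tau)+C\eta+o(1))\bigr),
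\]
uniformly in $S$. Since $\Phi_c(\tau)>0$, a small $\eta$ gives \eqref{eq:fractional}.

\medskip\noindent\emph{Step 4: conclusion.}
Raise \eqref{eq:R} to the power $\eta$ and use $(\sum a_i)^\eta\le\sum a_i^\eta$. By \eqref{eq:patterns}, \eqref{eq:fractional} and $m^m\ge m!$, for large $n$,
\begin{align*}
\ex_\nu\left[\1_{\{\text{good}\}}R^\eta\right]&\le n^5p^{-n^{2/3}}\sum_m\left(\frac{CTp^{\eta/5}}m\right)^{5m}\\
&\le n^5p^{-n^{2/3}}\exp\left(5CTp^{\eta/5}\right)\le\exp\left(n^{1-\eta/6}\right).
\end{align*}
Put $\gamma=\eta/7$. By Markov's inequality, with $\nu$-probability at least $1/2$ the pair $\alpha$ is good and $R(\alpha)\le\frac12\exp(n^{1-\gamma})$. Finally, the conditional Jensen inequality gives
\[
\prob(\text{a good pair is present})\ge\sum_{\alpha\text{ good}}\ex\left[\frac{\1_{\{\alpha\text{ present}\}}}M\right]\ge\sum_{\alpha\text{ good}}\frac{\nu(\alpha)}{R(\alpha)}\ge\exp(-n^{1-\gamma}).\qedhere
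\]
\end{proof}

To turn this into a statement that holds with high probability, we cut the walk into pieces and reconnect them. The connections are supplied by the next lemma, whose proof is in the Appendix.

\begin{lemma}\label{lem:connect}
Let $p=c/n$ with $c>0$ fixed. Let $a,b\in V$, and let $H$ be a graph of maximum degree at most $n/10$. With probability $1-\exp(-\Omega(\log^2n))$, uniformly in $a$, $b$ and $H$, there is a walk of length $\lceil\log^2n\rceil$ from $a$ to $b$ whose moves form a path that uses no edge of $H$.
\end{lemma}

\begin{lemma}\label{lem:trail}
Fix $c>0$ and $\tau>1$ with $\Phi_c(\tau)>0$, and let $p=c/n$. With high probability, there is an exploration of length $\tau n+o(n)$ that starts at a prescribed vertex and is a trail.
\end{lemma}

\begin{proof}
Divide $T=\lfloor\tau n\rfloor$ snapshots into $B=\lceil T/h\rceil$ blocks of length at most $h=\lceil\log^3n\rceil$. A \emph{system} consists of one walk in each block, with arbitrary starting vertices. We require that no edge of $K_n$ is used twice in total, and that the used edges form a graph of maximum degree at most $3\log^2n$. Let $\Gamma$ be the maximum, over all systems, of the number of vertices incident to a used edge.

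Replacing the walk in one block by a walk that only waits preserves both requirements. Hence changing one block changes $\Gamma$ by at most $h+1$. The bounded differences inequality \cite{McD89} states that each of the events $\Gamma-\ex\Gamma\ge u$ and $\Gamma-\ex\Gamma\le-u$ has probability at most
\[
\exp\left(-\frac{2u^2}{B(h+1)^2}\right).
\]
With $\gamma$ as in Lemma \ref{lem:rare} and $u=n^{1-\gamma/3}$, this bound is $o(\exp(-n^{1-\gamma}))$.

A tidy exploration yields a system once we discard its moves in the blocks where it reuses an edge. Thus $\Gamma\ge n-(h+1)n^{3/5}\ge n-u$ with probability at least $\exp(-n^{1-\gamma})$. It follows that $\ex\Gamma\ge n-2u$, and that $\Gamma\ge n-3u$ with high probability.

Now arrange the snapshots as follows. Before each of the $B$ blocks, insert a \emph{window} of $\lceil\log^2n\rceil$ further snapshots. After the last block, append $\lceil3u\rceil$ more windows. The total length is $T+o(n)$. Reveal the blocks and choose a system that misses at most $3u$ vertices. Use the first $B$ windows to travel from the prescribed vertex to the first piece, and from each piece to the next. Use the remaining windows to visit the missed vertices one at a time.

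In each window we apply Lemma \ref{lem:connect}, with $H$ consisting of the edges of the system and of all earlier connections. This graph is independent of the current window, and its maximum degree is at most $3\log^2n+2(B+\lceil3u\rceil)=o(n)$. By the union bound, all connections succeed with high probability. The resulting exploration is a trail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Since $L_{n,p}\le L_{n,p}(v)$, it suffices to bound $L_{n,p}$ from below and $L_{n,p}(v)$ from above. The word of an exploration contains every vertex except possibly the starting one, so
\begin{equation}\label{eq:first}
\prob(L_{n,p}\le T)\le nZ(T,n-1).
\end{equation}

Suppose that $np\to c\in(0,\infty)$. If $1<\tau<\tau(c)$, take $T=\lfloor\tau n\rfloor$ and apply \eqref{eq:Zbound} at $x=z/p$, with $z$ given by \eqref{eq:saddle}. The right-hand side of \eqref{eq:first} is at most $\exp(n\Phi_c(\tau)+o(n))\to0$. When $\tau(c)=1$, we use $L_{n,p}\ge n-1$ instead. If $\tau>\tau(c)$, then $\Phi_{c'}(\tau)>0$ for some $c'<c$. Lemma \ref{lem:trail} and monotonicity in $p$ give $L_{n,p}(v)\le\tau n+o(n)$ with high probability.

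Suppose next that $np\to0$. Let $s_\ell$ be the number of sequences in $V^\ell$ that contain $n-1$ given vertices. Then
\begin{equation}\label{eq:surj}
\sum_{\ell\ge0}s_\ell\frac{q^\ell}{\ell!}=e^q(e^q-1)^{n-1}.
\end{equation}
We have $Z(T,n-1)=\sum_\ell\binom T\ell p^\ell s_\ell$ and $\binom T\ell\le T^\ell/\ell!$. Hence \eqref{eq:first} tends to zero whenever $pT\le q$ for a fixed $q<\log2$.

For the upper bound, fix $c\in(0,e)$ and merge the snapshots in consecutive groups of $m=\lceil c/(np)\rceil$. The unions are independent copies of $G_{n,p'}$ with $np'\to c$. A walk of length $T$ in the merged sequence gives a walk of length $mT$ in the original one that visits the same vertices. By the case already proved, $pL_{n,p}(v)\le c\,\tau(c)+o(1)$ with high probability. Letting $c\downarrow0$ in \eqref{eq:smallc} completes the proof.
\end{proof}

\section{Random simple temporal graphs}\label{sec:simple}

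Here we prove Theorem \ref{thm:simple}. A walk with increasing labels is a trail. A given trail with $\ell$ edges is increasing, with all labels at most $q$, with probability $q^\ell/\ell!$. By \eqref{eq:surj}, the expected number of increasing walks that visit every vertex is at most $ne^q(e^q-1)^{n-1}$. This tends to zero when $q<\log2$.

Let $q>\log2$. By \eqref{eq:smallc}, there are $c>0$ and $\tau>1$ such that $\Phi_c(\tau)>0$ and $c\tau<q$. Put $p=c/n$ and $T=\lfloor q/p\rfloor$. A temporal graph with $T$ snapshots is specified by the sets $A_f\subseteq\{1,\ldots,T\}$ of times at which the edges $f$ are present. We compare two laws under which these sets are independent. Under the first, $A_f$ contains each time independently with probability $p$. Under the second, $A_f=\{t\}$ if the label of $f$ lies in $((t-1)p,tp]$ for some $t\le T$, and $A_f$ is empty otherwise.

Let $\mathcal E$ be the event that some exploration of length $T$ is a trail. By Lemma \ref{lem:trail}, $\mathcal E$ holds with high probability under the first law. Pass to the second law one edge at a time, and condition on all sets except the current one, $A_f$. A trail uses $f$ at most once. Therefore either $\mathcal E$ holds regardless of $A_f$, or it holds exactly when $A_f$ meets a certain set $A$. In the latter case, the replacement changes the conditional probability of $\mathcal E$ from $1-(1-p)^{|A|}$ to $p|A|$, which is at least as large.

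Hence $\mathcal E$ holds with high probability under the second law. There, the moves of an exploration have increasing labels, all at most $q$. \qed

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem:second}}

Fix a Hamiltonian path $\alpha$, and let $F(\beta)$ be its agreement set with $\beta$. By symmetry,
\begin{equation}\label{eq:pairs}
\frac{\ex[X_n(X_n-1)]}{\mu_n^2}=\frac1{n!}\sum_{\beta\ne\alpha}p^{-|F(\beta)|}.
\end{equation}
There are $\binom{n-k}m$ subsets of $\{1,\ldots,n-1\}$ with $k$ elements and a prescribed sequence of $m$ run lengths. By \eqref{eq:rule}, each is the agreement set of at most $2^{m_1}(n-k-m)!$ paths. Let $\omega(k,m)$ be the sum of $2^{m_1}$ over the compositions of $k$ into $m$ positive parts, where $m_1$ counts the parts equal to one, and set $\omega(0,0)=1$. The agreement sets with $k$ elements and $m$ runs contribute at most $a_k\,\omega(k,m)/m!$ to \eqref{eq:pairs}, where
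\[
a_k=\prod_{i=0}^{k-1}\frac1{p(n-i)}=\frac{(j+1)!\,p^j}{\mu_n},\qquad j=n-1-k.
\]
For $k\ge1$ we have $\omega(k,m)\le2^m\binom{k-1}{m-1}$. Hence, for all $k\ge0$,
\begin{equation}\label{eq:omega}
\sum_m\frac{\omega(k,m)}{m!}\le\sum_m\frac{(2k)^m}{m!^2}\le e^{3\sqrt k}.
\end{equation}
We consider three ranges of $k$.

If $k\le n/4$, then $a_k\le2^{-k}$ for large $n$, because $3c/4>2$. Also $a_k\to c^{-k}$ for fixed $k$. By dominated convergence, the sum of our bounds over this range tends to
\begin{equation}\label{eq:mainterm}
\sum_{k,m}c^{-k}\frac{\omega(k,m)}{m!}=\exp\left(\frac2c+\sum_{\ell\ge2}c^{-\ell}\right)=e^{\sigma_c^2}.
\end{equation}

Suppose that $k>n/4$ and $j>\sqrt n$. The sequence $\log a_k$ is convex. It is $-\Omega(n)$ at $k=\lfloor n/4\rfloor$, and $-\Omega(\sqrt n\log n)$ at $j=\lfloor\sqrt n\rfloor$. By \eqref{eq:omega}, this range contributes $o(1)$.

Finally, suppose that $j\le\sqrt n$. Since $\beta\ne\alpha$, we have $j\ge1$. Moreover $m\le j+1$. For $m\le j$ we use $\omega(k,m)/m!\le2^mn^{m-1}/(m!(m-1)!)$. These bounds at least double at each step as $m$ increases to $j$, so their sum is at most twice the last one. For $m=j+1$ the runs cover all vertices, so $\beta\ne\alpha$ requires a run of length one. At most $m\binom{k-2}{m-2}\le(j+1)n^{j-1}/(j-1)!$ compositions have such a part. Each of the two cases therefore contributes at most
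\[
\frac{2(j+1)(2np)^j}{\mu_n\,n\,(j-1)!}.
\]
The sum over $j$ is $O(1/n)$. This proves (i).

For (ii), restrict \eqref{eq:pairs} to agreement sets that contain $n-1$. Among the sets with prescribed run lengths, these form a fraction $m/(n-k)$. Every fixed term in the first range now tends to zero, and the same domination applies.

For (iii), both paths start at $v$, and we allow $\beta=\alpha$. Suppose that their agreement set consists of the initial run $\{1,\ldots,k_0\}$, where $k_0\ge0$, together with $m$ further runs of total length $k$. The initial run fixes $k_0+1$ vertices. Applying the count above to the other $n-1-k_0$ vertices gives
\[
\frac{\ex X_n(v)^2}{(\mu_n/n)^2}\le\sum_{k_0+k\le n-1}a'_{k_0+k}\sum_m\frac{\omega(k,m)}{m!},\qquad a'_l=\prod_{i=0}^{l-1}\frac1{p(n-1-i)}.
\]
The sequence $\log a'_l$ is convex, with $a'_0=1$ and $a'_{n-1}=n/\mu_n$. Since $(n/\mu_n)^{1/(n-1)}\to e/c<1$, there is a $\vartheta<1$ such that $a'_l\le\vartheta^l$ for all $l$ when $n$ is large. By \eqref{eq:omega}, \eqref{eq:mainterm} and dominated convergence, the bound tends to $e^{\sigma_c^2}\sum_{k_0\ge0}c^{-k_0}=\frac c{c-1}e^{\sigma_c^2}$. \qed

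\subsection*{Proof of Lemma \ref{lem:connect}}

Let $R_t$ be the set of vertices that can be reached from $a$ by time $t$ without using an edge of $H$. Tracing back first arrivals shows that each of them is reached by a walk whose moves form a path.

Suppose that $|R_t|=k\le n/2$. At least $2kn/5$ pairs outside $H$ join $R_t$ to its complement. A vertex outside $R_t$ that belongs to $k'$ of these pairs enters $R_{t+1}$ with probability
\[
1-(1-p)^{k'}\ge(1-e^{-c})\frac{k'}n,
\]
independently of the other vertices. The number of new vertices thus has mean $m\ge2\delta k$, where $\delta=(1-e^{-c})/5$, and second moment at most $m+m^2$. By the Paley--Zygmund inequality, $|R_{t+1}|\ge(1+\delta)k$ with probability at least $m/(4+4m)\ge\delta/(2+4\delta)$.

If $|R_t|>n/2$ and $b\notin R_t$, then at least $2n/5$ pairs outside $H$ join $b$ to $R_t$. In this case $b\in R_{t+1}$ with probability at least $1-e^{-2c/5}$.

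Until $b$ is reached, each step therefore succeeds, in the applicable sense, with conditional probability bounded below by a positive constant. Since $O(\log n)$ successes suffice to reach $b$, the Chernoff bound for the binomial distribution completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AFST} O.~Angel, A.~Ferber, B.~Sudakov and V.~Tassion. Long monotone trails in random edge-labellings of random graphs. \emph{Combinatorics, Probability and Computing} 29, 2020.

\bibitem{ADL} C.~Atamanchuk, L.~Devroye and G.~Lugosi. Uniform temporal trees. \emph{Random Structures \& Algorithms} 67(4):e70040, 2025. arXiv:2501.13044.

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BGKSSZ} S.~Baguley, A.~G\"obel, N.~Klodt, G.~Skretas, J.~Sylvester and V.~Zamaraev. Temporal exploration of random spanning tree models. arXiv:2508.03361.

\bibitem{BGMRS} P.~Bastide, C.~Groenland, L.~Michel, C.~Rambaud and P.~Smolarova. Improved exploration of temporal graphs. arXiv:2511.22604.

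\bibitem{CRRZ} A.~Casteigts, M.~Raskin, M.~Renken and V.~Zamaraev. Sharp thresholds in random simple temporal graphs. \emph{SIAM Journal on Computing} 53(2):346--388, 2024.

\bibitem{Chin} B.~Chin. Exact threshold and lognormal limit for non-linear Hamilton cycles. Preprint, 2024.

\bibitem{DF} A.~Dudek and A.~Frieze. Tight Hamilton cycles in random uniform hypergraphs. \emph{Random Structures \& Algorithms} 42, 2013.

\bibitem{Dur} R.~Durrett. \emph{Probability: Theory and Examples}, fifth edition. Cambridge University Press, 2019.

\bibitem{EHK} T.~Erlebach, M.~Hoffmann and F.~Kammer. On temporal graph exploration. \emph{Journal of Computer and System Sciences} 119, 2021.

\bibitem{Frieze} A.~Frieze. On the independence number of random graphs. \emph{Discrete Mathematics} 81, 1990.

\bibitem{Jan} S.~Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combinatorics, Probability and Computing} 4, 1995.

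\bibitem{LL} M.~Lavrov and P.-S. Loh. Hamiltonian increasing paths in random edge orderings. arXiv:1403.0948.

\bibitem{Lyons} R.~Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}. Springer, 1997.

\bibitem{Mar} A.~Martinsson. Most edge-orderings of $K_n$ have maximal altitude. \emph{Random Structures \& Algorithms} 54, 2019.

\bibitem{McD80} C.~McDiarmid. Clutter percolation and random graphs. \emph{Mathematical Programming Study} 13, 1980.

\bibitem{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.

\bibitem{MS} O.~Michail and P.~G. Spirakis. Traveling salesman problems in temporal graphs. \emph{Theoretical Computer Science} 634, 2016.

\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik. A second moment proof of the spread lemma. Preprint, 2022.

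\bibitem{NS} B.~Narayanan and M.~Schacht. Sharp thresholds for nonlinear Hamiltonian cycles in hypergraphs. \emph{Random Structures \& Algorithms} 57, 2020.

\bibitem{RW} R.~W. Robinson and N.~C. Wormald. Almost all regular graphs are Hamiltonian. \emph{Random Structures \& Algorithms} 5(2):363--374, 1994.

\end{thebibliography}

\end{document}
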